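\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\BST}{\ensuremath{\mathsf{BST}}\xspace}
\newcommand{\NEXPTIME}{\ensuremath{\mathsf{NEXPTIME}}\xspace}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\HF}{\ensuremath{\mathsf{HF}}\xspace}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\varnothing}
\newcommand{\Un}{{\textstyle\bigcup}}
\newcommand{\blank}{\square}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\el}{el}

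\title{Cartesian Products with Membership and Powerset:\\ \NEXPTIME-Completeness and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the ordinary, finite, and hereditarily finite satisfiability problems for the extensions of Boolean set theory by membership, singleton, the powerset operator $\Pow$, the unordered Cartesian product $\otimes$, and the Kuratowski product $\times$. If at least one of the last three operators is present, the problems are \NEXPTIME-complete, unless $\times$ occurs together with $\otimes$ or $\Pow$, in which case they are undecidable. In particular, multi-level syllogistic with the Cartesian product is decidable, and is no harder than its membership-free part. This settles a long-standing problem of computable set theory. Boolean set theory with $\times$ and unary union is also shown to be undecidable.

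The upper bounds use certificates of exponential size, consisting of a finite colored family of sets and a rule for coloring the rest of the universe. Membership constraints are satisfied at the end by permuting finitely many sets. Undecidability comes from the fact that Kuratowski pairs are the edges of the barycentric subdivision of a graph.
\end{abstract}

\noindent\textbf{Keywords:} computable set theory; multi-level syllogistic; Cartesian products; powerset; \NEXPTIME-completeness; undecidability.

\section{Introduction}

The formulae of Boolean set theory (\BST) are propositional combinations of equations between terms in $\cup$, $\cap$, and $\setminus$. For a list $O$ of further symbols, let $\BST(O)$ be the corresponding quantifier-free extension. We consider membership $\in$, the singleton $\{\cdot\}$, the powerset $\Pow$, unary union $\Un$, and the two products
\[
 A\otimes B=\bigl\{\{a,b\}:a\in A,\ b\in B\bigr\},\qquad
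 A\times B=\bigl\{\langle a,b\rangle:a\in A,\ b\in B\bigr\},
\]
with $\langle a,b\rangle=\{\{a\},\{a,b\}\}$. The language $\BST(\in)$ is known as multi-level syllogistic~\cite{FOS80}. Its satisfiability problem is \NP-complete, with or without singletons~\cite{COP90}.

Cantone and Ursino~\cite{CU26}, building on their decision procedures in~\cite{CU24}, proved that ordinary, finite, and hereditarily finite satisfiability are \NEXPTIME-complete for $\BST(\otimes)$ and for $\BST(\times)$. They leave aside both membership and the language containing the two products. The decision problem for $\BST(\in,\times)$ dates from the 1980s, and Davis regarded it as a set-theoretic counterpart of Hilbert's tenth problem (see~\cite{U19}). Undecidability is known when a product is accompanied by cardinality comparison or by disjoint unary union~\cite{CCP90,CU17}. Decidability of $\BST(\in,\otimes)$ was announced in Ursino's preprint~\cite{U19}, although the later paper~\cite{CU24} treats the cases with membership as open. Without products, $\BST(\in,\{\cdot\},\Pow)$ is decidable~\cite{C91,COU02}; we know of no earlier determination of its complexity.

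We answer both questions left aside in~\cite{CU26}, as part of the following classification.

\begin{theorem}[Main result]\label{thm:main}
Let $O\subseteq\{\in,\{\cdot\},\Pow,\otimes,\times\}$ contain at least one of $\Pow,\otimes,\times$.
\begin{enumerate}[label=(\alph*)]
\item If $O$ contains $\times$ and one of $\otimes,\Pow$, then ordinary, finite, and hereditarily finite satisfiability for $\BST(O)$ are undecidable. The same holds for $\BST(\times,\Un)$.
\item In every other case the three problems are \NEXPTIME-complete, and finite satisfiability coincides with hereditarily finite satisfiability.
\end{enumerate}
\end{theorem}

Thus the theorem of~\cite{CU26} extends to the two languages
\[
 \BST(\in,\{\cdot\},\Pow,\otimes)\qquad\text{and}\qquad\BST(\in,\{\cdot\},\times),
\]
and these are maximal among the decidable languages on the five symbols.

For undecidability, we subdivide an edge $\{a,b\}$ into the path with vertices $\{a\}$, $\{a,b\}$, $\{b\}$. The two new edges are $\langle a,b\rangle$ and $\langle b,a\rangle$. A formula with both products can iterate this operation and write the configurations of a Turing machine on the successive paths. The simulation on rows of doubling length is in the spirit of Robinson's work on the hyperbolic plane~\cite{R78}.

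For the upper bounds, membership creates three difficulties. It bounds the cardinalities of some Venn regions, so these cannot be filled freely. It makes the value of a variable an element of the structure that generates this value. In the ordered language, it also gives access to the elements of a Kuratowski pair. We treat the first by thinning and counting arguments related to those used for negative set constraints by Stef\'ansson~\cite{S94} and by Charatonik and Pacholski~\cite{CP94}, together with a variant of the greedy ordering of profiles in~\cite{CU26}. For the second we use the permutation method of Rieger and Bernays~\cite{B54,R57}. The third is handled by shortening the accessible part of a model and making the remaining choices at random.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:tiling} supplies the one lower bound not already in~\cite{CU26}, and Section~\ref{sec:undec} proves part~(a). Section~\ref{sec:cert} develops the certificates and proves part~(b).

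\section{Languages and preliminaries}\label{sec:prelim}

\subsection{Syntax and semantics}

We work in ZFC. Variables range over the universe $\V$ of well-founded sets, and $Mx$ is the value of $x$ under an assignment $M$. We write $\rk a$ for the rank of $a$, $\TC(a)$ for the least transitive set including $a$, and $\HF$ for the set of hereditarily finite sets. A model is \emph{finite} if all its values are finite, and \emph{hereditarily finite} (HF) if they all lie in $\HF$. \emph{Ordinary} satisfiability places no restriction on the model. Inclusions and the constant $\e$ are abbreviations. For a map $f$, the image of a set $A$ is $f[A]$.

A \emph{doubleton} is a set with exactly two elements, and \emph{pair} means Kuratowski pair. A singleton $\{w\}$ is a pair exactly when $w$ is a singleton. A doubleton is a pair exactly when it is $\{s,t\}$, with $s$ a singleton included in the doubleton $t$.

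\subsection{Normalized conjunctions}

A conjunction is \emph{normalized} if its conjuncts have the forms
\[
 x=y\cup z,\qquad x=y\setminus z,\qquad x\ne y,\qquad x=\{y\},
\]
or are \emph{constructor literals}. These are $x=y\otimes z$ and $x=\Pow(y)$ in the \emph{unordered case}, and $x=y\times z$ in the \emph{ordered case}.

\begin{lemma}[Normalization]\label{lem:flatten}
In each of the three semantics, satisfiability for $\BST(\in,\{\cdot\},\Pow,\otimes)$ and for $\BST(\in,\{\cdot\},\times)$ reduces in nondeterministic polynomial time to satisfiability of normalized conjunctions in the respective case. The reduction does not depend on the semantics.
\end{lemma}
\begin{proof}
Replace $s\in t$ by $t=\{s\}\cup t$, and $s\cap t$ by $s\setminus(s\setminus t)$, sharing repeated subterms. Guess truth values for the atoms that make the formula true. Give every subterm a variable and a defining equation, and write $x=y$ as $x=y\cup y$. All the operators involved preserve finiteness and hereditary finiteness.
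\end{proof}

\subsection{Two substitutes for the unordered product}

We use the following variant of the intersecting powerset of~\cite{COU02}:
\[
 A\circledast B=\Pow(A\cup B)\setminus\bigl(\Pow(A\setminus B)\cup\Pow(B\setminus A)\bigr).
\]
Its members are the subsets of $A\cup B$ that meet both $A$ and $B$.

\begin{lemma}[Substitutes for $\otimes$]\label{lem:subst}
The members of $A\circledast B$ with at most two elements are exactly the members of $A\otimes B$. Moreover, $A\otimes B=\Un(A\times B)\cap\Un(B\times A)$.
\end{lemma}
\begin{proof}
The first assertion follows from the description above. The second is trivial if $A$ or $B$ is empty. Otherwise $\Un(A\times B)=(A\otimes B)\cup\{\{a\}:a\in A\}$, and symmetrically for $B\times A$. If $a\in A\cap B$, then $\{a\}$ already lies in $A\otimes B$.
\end{proof}

\section{Tiling constraints for the powerset operator}\label{sec:tiling}

The following problem is \NEXPTIME-complete; see~\cite[Section~2.3]{CU26} and the references there. The input is $n\ge1$ in unary, a finite set $D$, relations $H,V\subseteq D^2$, and $d_\star\in D$. One asks for a labeling of the $2^n\times2^n$ grid by $D$, with $d_\star$ at the origin, in which horizontal and vertical successors respect $H$ and $V$. We keep the encoding of adjacency from~\cite{CU26} and generate the addresses differently.

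\begin{proposition}[Powerset lower bound]\label{prop:powhard}
The three satisfiability problems for $\BST(\Pow)$ are \NEXPTIME-hard.
\end{proposition}
\begin{proof}
Require $A_1,\dots,A_{2n}$ to be nonempty and pairwise disjoint. Let $A$ be their union, $G=\Pow(A)$, and $B_j=G\setminus\Pow(A\setminus A_j)$. The $j$th bit of $p\in G$ is $1$ if $p\in B_j$, that is, if $p$ meets $A_j$. Every string of $2n$ bits is then realized in $G$. Its two halves encode the two coordinates, least significant bit first.

For a position $i$, let $I_i$ consist of the earlier positions in the same half, and $J_i$ of the positions outside $I_i\cup\{i\}$. Let $S_i\subseteq G$ be defined by the bits $0$ at $i$ and $1$ on $I_i$, and $D_i\subseteq G$ by the bits $1$ at $i$ and $0$ on $I_i$. Then $q$ is a horizontal (vertical) successor of $p$ exactly when, for some $i\le n$ ($i>n$), we have $p\in S_i$ and $q\in D_i$, and $p,q$ agree on $J_i$.

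Require disjoint sets $C_d$ ($d\in D$) to have union $G$, with $G\setminus\bigcup_jB_j\subseteq C_{d_\star}$. For $i\le n$ and $(d,e)\notin H$, and for $i>n$ and $(d,e)\notin V$, require
\[
 \bigl((S_i\cap C_d)\circledast(D_i\cap C_e)\bigr)\cap
 \bigcap_{j\in J_i}\bigl(\Pow(B_j)\cup\Pow(G\setminus B_j)\bigr)=\e.
\]
A member of the left-hand side contains some $p\in S_i\cap C_d$ and $q\in D_i\cap C_e$ agreeing on $J_i$. Conversely, for such $p,q$ the set $\{p,q\}$ is a member. Hence any model yields a tiling, on choosing one representative of each address. Any tiling yields an HF model with $A_j=\{j\}$. The formula is constructed in polynomial time.
\end{proof}

\section{Path subdivision and proof of undecidability}\label{sec:undec}

Let $\mathcal M$ be a deterministic Turing machine started on cell $0$ of a blank tape. We assume that it never moves to the left of cell $0$ and halts only on that cell, by accepting or rejecting. Let $w_t(i)$ be the content of cell $i\ge-1$ at time $t$, including the state if the head is there. The configuration stays constant after halting. There is a function $f$ with
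\[
 w_{t+1}(i)=f\bigl(w_t(i-1),w_t(i),w_t(i+1)\bigr)\qquad(i\ge0),
\]
and $w_t(i)$ is the blank $\blank$ for $i=-1$ and for $i>t$.

A \emph{row at time $t$} is a sequence of sets $a_0,\dots,a_k$ with \emph{positions} $p_0,\dots,p_k$ such that
\[
 p_0=0,\qquad p_{j+1}-p_j\in\{0,1\},\qquad p_{k-1}=t,\qquad p_k=t+1.
\]
Its \emph{subdivision} is the sequence $\{a_0\},\{a_0,a_1\},\{a_1\},\dots,\{a_k\}$. We give $\{a_{j-1},a_j\}$ and $\{a_j\}$ the position $p_j$, except that $\{a_k\}$ receives $t+2$. The result is a row at time $t+1$.

\begin{example}[The first three rows]
Starting from $a,b$, we obtain
\[
\begin{array}{c|c|c}
 t&\text{entries}&\text{positions}\\\hline
 0&a,\ b&0,1\\
 1&\{a\},\ \{a,b\},\ \{b\}&0,1,2\\
 2&\{\{a\}\},\ \langle a,b\rangle,\ \{\{a,b\}\},\ \langle b,a\rangle,\ \{\{b\}\}&0,1,1,2,3
\end{array}
\]
The two edges of the middle row are $\langle a,b\rangle$ and $\langle b,a\rangle$.
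\end{example}

A \emph{core} is a triple $(r,s,\kappa)$, where $r\in\mathbb Z/3\mathbb Z$, $s$ is a cell content, and $\kappa\in\{\mathrm{first},\mathrm{middle},\mathrm{last}\}$. Put $\gamma_t(i)=(i\bmod3,w_t(i),\kappa)$, where $\kappa$ is first for $i=0$, last for $i=t+1$, and middle otherwise.

A \emph{label} $d$ consists of a core $(r_d,s_d,\kappa_d)$, two further cell contents $s_d^-,s_d^+$, and a bit saying whether $d$ is \emph{active}. We impose three restrictions.
\begin{itemize}
\item The content $s_d$ does not include the rejecting state.
\item If $\kappa_d$ is first, then $s_d^-=\blank$, and $d$ can be inactive only if $s_d$ includes the accepting state.
\item If $\kappa_d$ is last, then $s_d^+=\blank$.
\end{itemize}
Write $d\to e$ if $d,e$ have the same activity, $r_e=r_d+1$, $s_d^+=s_e$, and $s_e^-=s_d$. Call $d,e$ \emph{compatible} if $d=e$, $d\to e$, or $e\to d$. With $f(d)=f(s_d^-,s_d,s_d^+)$, define cores
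\[
\begin{array}{ll}
 \alpha(d)=\beta(d)=(r_d,f(d),\kappa_d)&\text{if $\kappa_d$ is not last},\\[2pt]
 \alpha(d)=(r_d+1,\blank,\mathrm{last}),\quad\beta(d)=(r_d,f(d),\mathrm{middle})&\text{otherwise}.
\end{array}
\]

Introduce variables $I_0,I_1,E$, and $C_d$ for each label $d$. Let $U$ be the union of the $C_d$ with $d$ active. Let $C[\gamma]$ be the union, possibly empty, of the $C_d$ with core $\gamma$. The formula $\Psi_{\mathcal M}$ is the conjunction of
\begin{align}
 &\e\ne I_i\subseteq C[\gamma_0(i)],\qquad I_0\otimes I_1\subseteq E&&(i=0,1),\label{eq:u1}\\
 &E\cap(C_d\otimes C_e)=\e&&(d,e\text{ incompatible}),\label{eq:u2}\\
 &E\cap(C_d\otimes C_e)\subseteq C[\beta(e)]&&(d\text{ active};\ d=e\text{ or }d\to e),\label{eq:u3}\\
 &C_d\times C_d\subseteq C[\alpha(d)]\otimes(U\otimes U)&&(d\text{ active}),\label{eq:u4}\\
 &(U\times U)\cap\bigl((U\otimes U)\otimes E\bigr)\subseteq E.\label{eq:u5}
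\end{align}

\begin{lemma}[Soundness of the simulation]\label{lem:sound}
If $\mathcal M$ rejects, then $\Psi_{\mathcal M}$ has no model. If $\mathcal M$ does not accept, then $\Psi_{\mathcal M}$ has no finite model.
\end{lemma}
\begin{proof}
Suppose that $\mathcal M$ does not accept, and fix a model. Call a row at time $t$ \emph{correct} if $a_j\in C[\gamma_t(p_j)]$ and $\{a_{j-1},a_j\}\in E$ for all $j$. By \eqref{eq:u1}, there is a correct row at time $0$. We show that the subdivision of a correct row is correct.

Choose labels $d_j$ with core $\gamma_t(p_j)$ and $a_j\in C_{d_j}$. Consecutive labels are compatible by \eqref{eq:u2}. Comparing residues modulo $3$, we get $d_j=d_{j+1}$ if $p_j=p_{j+1}$, and $d_j\to d_{j+1}$ otherwise. Hence $s^\pm_{d_j}=w_t(p_j\pm1)$ and $f(d_j)=w_{t+1}(p_j)$. Since $d_0$ is active, so are all the $d_j$.

By \eqref{eq:u3}, $\{a_{j-1},a_j\}\in C[\beta(d_j)]$. Applying \eqref{eq:u4} to $\langle a_j,a_j\rangle=\{\{a_j\}\}$ gives $\{a_j\}\in C[\alpha(d_j)]$. These are the required cores. The edges of the subdivision are $\langle a_{j-1},a_j\rangle$ and $\langle a_j,a_{j-1}\rangle$, and they lie in $E$ by \eqref{eq:u5}.

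Thus $U$ contains all iterated singletons of the first entry of the initial row, and is infinite. Moreover, $C[\gamma_t(0)]\ne\e$ for every $t$, so $\mathcal M$ never rejects.
\end{proof}

\begin{lemma}[Completeness of the simulation]\label{lem:complete}
If $\mathcal M$ accepts, then $\Psi_{\mathcal M}$ has an HF model. If $\mathcal M$ never halts, then $\Psi_{\mathcal M}$ has a model.
\end{lemma}
\begin{proof}
Let $t_\star$ be the time of acceptance, or $\infty$. Start from the row with the two entries $\{\{\e\}\}$ and $\{\e,\{\e\}\}$, and subdivide repeatedly up to time $t_\star$. The entries at time $t$ are distinct and all have rank $t+2$, so no set occurs twice. Give an entry at time $t$ and position $i$ the label with core $\gamma_t(i)$ and $s^\pm=w_t(i\pm1)$, active exactly when $t<t_\star$.

Let $C_d$ collect the entries labeled $d$. Let $E$ collect the doubletons of consecutive entries, and let $I_0,I_1$ be the singletons of the two initial entries. Then \eqref{eq:u1}--\eqref{eq:u4} hold by construction. If $\langle a,b\rangle$ lies in the left-hand side of \eqref{eq:u5}, then $\{a,b\}\in E$, because $E$ contains no singleton. So $a,b$ are adjacent in an active row, and $\langle a,b\rangle$ is an edge of its subdivision. For finite $t_\star$ the model is HF.
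\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The formula $\Psi_{\mathcal M}$ is satisfiable exactly when $\mathcal M$ does not reject. It is finitely satisfiable, or HF satisfiable, exactly when $\mathcal M$ accepts. This proves the assertion for $\BST(\times,\otimes)$, and Lemma~\ref{lem:subst} transfers it to $\BST(\times,\Un)$.

For $\BST(\times,\Pow)$, replace $\otimes$ by $\circledast$ throughout. By Lemma~\ref{lem:subst}, this does not affect membership of a doubleton in an unnested product. Nor does it affect membership of a pair in the nested products of \eqref{eq:u4} and \eqref{eq:u5}, since the elements of a pair have at most two elements. Lemma~\ref{lem:sound} uses only such memberships. In the model of Lemma~\ref{lem:complete}, the set $E$ consists of doubletons and $I_0\circledast I_1=I_0\otimes I_1$. Both lemmas therefore remain valid.
\end{proof}

\section{Finite certificates in the presence of membership}\label{sec:cert}

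Fix a normalized conjunction $\Phi$ with variable set $W$, where $|W|=m\ge1$. A variable $y$ is \emph{named} if $\Phi$ contains a literal $x=\{y\}$. We first define certificates, then extract a small one from any model, and finally build a model from any certificate.

\subsection{Colors, types, and certificates}

A \emph{color} $c$ consists of a \emph{profile} $\pi(c)\subseteq W$ and a \emph{stage} $\lambda(c)\in\{0,\dots,m\}$. There are $N=(m+1)2^m$ colors. Put $c_\infty=(\e,m)$. For a colored set $a$, we write $\pi(a)$ and $\lambda(a)$ for the two parts of its color.

We now define the \emph{arguments} of a set $a$ and, once these are colored, its \emph{type}.
\begin{itemize}
\item \emph{Unordered case.} The arguments are the elements of $a$. If $|a|\le2$, the type is the multiset of their colors. Otherwise it is the \emph{wide} type $\bigl(\bigcap_{b\in a}\pi(b),\ \max_{b\in a}\lambda(b)\bigr)$.
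\item \emph{Ordered case.} If $b\ne b'$, the pair $\langle b,b'\rangle$ has the two arguments $b,b'$. The pair $\langle b,b\rangle$ has the single argument $b$. The type is the sequence of the colors of the arguments. A non-pair has no arguments and has type $\bot$.
\end{itemize}
There are $O(N^2)$ types. A color $c$ \emph{occurs} in a wide type $(\pi,\lambda)$ if $\pi\subseteq\pi(c)$ and $\lambda(c)\le\lambda$. Adding elements of such a color to a set of that type does not change the type. For other types, occurrence has its literal meaning.

Interpret each variable $y$ as $\{b:y\in\pi(b)\}$. The type of $a$ then determines whether $a$ belongs to the right-hand side of a constructor literal. We say that $c$ \emph{fits} a type $\tau$ if the following hold:
\begin{itemize}
\item $\pi(c)$, read as a truth assignment, satisfies the literals $x=y\cup z$ and $x=y\setminus z$;
\item for each constructor literal with left-hand side $x$, we have $x\in\pi(c)$ exactly when sets of type $\tau$ belong to the right-hand side;
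\item the arguments of a set of type $\tau$ have stage at most $\lambda(c)$.
\end{itemize}

Let $C$ be a set of colors and $n\colon C\to\{1,2,\dots,\infty\}$. Take a family with $n(c)$ members of each color $c$, and let $\#_n(\tau)\in\{0,1,\dots,\infty\}$ count the sets of type $\tau$ with arguments in this family. This number depends only on $n$ and is monotone in $n$. In particular, $\#_n(\bot)=\infty$.

\begin{definition}[Skeleton]\label{def:skeleton}
A \emph{skeleton} is a finite colored set $T\subseteq\HF$, closed under taking arguments, with an element $E_y\in T$ for each named $y$. Writing $T_x=\{a\in T:x\in\pi(a)\}$, we require:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The color of each element fits its type. Also, $T_x\ne T_y$ for each literal $x\ne y$, and $T_x=\{E_y\}$ for each literal $x=\{y\}$.
\item\label{S2} Either $E_y=T_y$, or $E_y$ is a subset of $T_y$ with at least three elements and the same type as $T_y$. Also, $E_y=E_z$ if and only if $T_y=T_z$.
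\item\label{S3} If $|E_y|\ge3$, then $\lambda(a)<\lambda(E_y)$ for $a\in T_y$, and $\lambda(E_y)\le\lambda(a)$ for all $a\in T$ with $E_y\in\TC(a)$.
\end{enumerate}
\end{definition}

A set outside the skeleton will receive a default color determined by its type. If its type has no default, it will draw a color from a finite supply.

\begin{definition}[Certificate]\label{def:cert}
A \emph{certificate} consists of a skeleton, whose set of colors we denote by $C$, together with
\begin{itemize}
\item a \emph{level} function $\ell\colon C\to\{0,\dots,N,\infty\}$ and a threshold $h\in\{0,\dots,N\}$;
\item a partial map $\delta$ from types to colors of positive level;
\item a finite multiset of \emph{tokens} $(\tau,c)$, where $\tau$ is a type and $\ell(c)=0$.
\end{itemize}
If $\ell(c)=0$, let $n(c)$ be the total number of elements of $T$ and tokens of color $c$. Otherwise let $n(c)=\infty$. We require:
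\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The color $\delta(\tau)$ fits $\tau$, and $c$ fits $\tau$ for every token $(\tau,c)$. The color $c_\infty$ lies in $C$ and is the only one of level $\infty$. In the ordered case, $\delta(\bot)=c_\infty$.
\item\label{C2} If $c\in C$ occurs in $\tau\in\operatorname{dom}\delta$, then $\ell(c)\le\ell(\delta(\tau))$. The inequality is strict if $\ell(\delta(\tau))\le h$, and also if $\tau$ is wide and $\ell(\delta(\tau))<\infty$.
\item\label{C3} If $\tau\notin\operatorname{dom}\delta$, the total number of elements of $T$ and tokens of type $\tau$ is at least $\#_n(\tau)$.
\item\label{C4} If at most two elements of $T$ have color $c\in C$, then $n(c)$ is their number.
\end{enumerate}
The certificate is \emph{bounded} if $\ell(c)\le h$ whenever $\pi(c)\ne\e$. Its \emph{size} is $|\TC(T)|$ plus the number of tokens.
\end{definition}

\subsection{Extracting a skeleton from a model}\label{sec:extract}

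Until the end of Section~\ref{sec:scheme}, fix a model $M$ of $\Phi$. Color every set $a$ by
\[
 \pi(a)=\{x\in W:a\in Mx\},\qquad\lambda(a)=|\{x\in W:\rk Mx\le\rk a\}|.
\]
The color of each set fits its type. Let $C$ be the set of colors used, and let the \emph{block} $B_c$ be the class of sets of color $c\in C$. Only $B_{c_\infty}$ is a proper class. The sets $My$ with $y$ named are the \emph{named values}; each is alone in its block.

Put $K=12mN+1$. Form $S_0$ by taking $K$ members of lowest rank from each block, or the whole block if it is smaller. Then $S_0$ contains the named values, and
\begin{equation}\label{eq:stock}
 \text{if $b\notin S_0$, then $S_0$ contains $K$ sets of the color of $b$ and of rank at most $\rk b$.}
\end{equation}
Each $Mx$ is a union of blocks. Hence $Mx\cap S_0$ determines $Mx$ among the values of $M$, and has at least $\min(3,|Mx|)$ elements.

A \emph{sketch} of $M$ is a finite set $G\supseteq S_0$ with an injection $\nu\colon G\to\HF$ satisfying the following conditions, in which $\nu v$ is given the color of $v$.
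\begin{enumerate}[label=(\roman*)]
\item The set $\nu[G]$ is closed under taking arguments, and $\nu v$ has the same type as $v$.
\item For a named value $u$ with $|u|\le2$, we have $\nu u=\nu[u]$. For a named value $u$ with $|u|\ge3$, we have $\nu u\subseteq\nu[u\cap G]$ and $|\nu u|\ge3$.
\item If $u$ is a named value with $|u|\ge3$ and $\nu u\in\TC(\nu v)$, then $\rk u\le\rk v$.
\end{enumerate}
A sketch gives a skeleton with $T=\nu[G]$ and $E_y=\nu(My)$. Indeed, $T_x=\nu[Mx\cap G]$ contains the same colors as $Mx$. So \ref{S1} and \ref{S2} follow from (i) and (ii), and \ref{S3} follows from (iii) and the definition of $\lambda$.

Both constructions of a sketch use the following device. Fix a finite $S\supseteq S_0$, and call an argument \emph{outer} if it is not in $S$. Suppose that certain sets with at most two arguments, exactly one of them outer, have been designated as \emph{links}. Let $G_S$ be the closure of $S$ under passing from a link to its outer argument. It is the union of $|S|$ finite sequences, each ending at its first non-link. So it contains at most $|S|$ non-links, and at most $|S|$ points where sequences merge.

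A link in $G_S$ is \emph{inner} if it is not in $S$ and is the outer argument of only one link in $G_S$. At most $3|S|$ members of $G_S$ are not inner links. The inner links therefore form at most $3|S|$ disjoint maximal \emph{chains} $x_1,\dots,x_r$, where $x_{i+1}$ is the outer argument of $x_i$.

Suppose that $x_i,x_j$ have the same color and $2\le i<j$. A \emph{shortcut} deletes $x_i,\dots,x_{j-1}$ and assigns $x_j$ to $x_{i-1}$ as an argument in place of $x_i$. Types are preserved, assigned arguments still have lower rank, and $x_j$ is still assigned to only one link. Repeated shortcuts reduce a chain to at most $N+1$ members.

\begin{lemma}[Unordered sketch]\label{lem:usketch}
In the unordered case, $M$ has a sketch with $|\TC(\nu[G])|\le2^{O(m)}$.
\end{lemma}
\begin{proof}
Take $S=S_0$. Let the links be all sets with at most two elements, exactly one of them outer. Obtain $G$ from $G_S$ by reducing every chain, so that $|G|\le3|S|(N+2)$. For a link $v$, let $\el(v)$ be its set of assigned arguments. For $v\in G$ with $v\subseteq S$, let $\el(v)=v$.

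Any other $v\in G$ has at least $\binom K2$ \emph{substitutes}, meaning subsets of $S$ of the same type whose members have rank below $\rk v$. For a doubleton, apply \eqref{eq:stock} to both elements. For a larger set, take any three of the $K$ sets supplied by \eqref{eq:stock} for one outer element, and add a lowest-rank representative of every other color met in $v$. There are at most $KN\le\binom K2$ non-links. We can thus choose substitutes $\el(v)$ so that $\el$ is injective on $G$.

Define $\nu v=\nu[\el(v)]$ by recursion on rank. Then $\nu$ is injective, $\nu[G]$ is transitive, and (i) and (iii) hold. A named value $u=My$ with $|u|\le2$ is a subset of $S$, so $\nu u=\nu[u]$. If $|u|\ge3$, the common wide type of $u$ and $\nu u$ records that all elements have $y$ in their profile. This gives (ii).
\end{proof}

\subsection{The ordered case}

Here the arguments of a pair are its components, whereas condition~(ii) concerns its elements. We must keep these two descriptions consistent. We must also prevent a non-pair from turning into a pair.

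Let $Z$ be the least set containing the named values with one or two elements, and containing the elements of every pair in $Z$. For a named value $u\in Z$, its \emph{spine} is given by $u_0=u$ and $u_{k+1}=\Un u_k$, for as long as $u_k$ is a pair. Since $u_{k+1}\in u_k$, the spine ends at a non-pair $u_l$. For $k<l$ write $u_k=\{s_k,u_{k+1}\}$, where $s_k\subseteq u_{k+1}$ is a singleton. The members of $Z$ arising from $u$ are the $u_k$, the $s_k$, and, if $l>0$, an $\in$-descending sequence of singletons starting at $s_{l-1}$. This has three consequences.
\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} The set $Z$ is finite and contains at most $m$ doubleton non-pairs. The set $X=(\Un Z)\setminus Z$ has at most $3m$ elements.
\item\label{Z2} The doubleton pairs on one spine are pairwise disjoint, because the ranks of the $u_k$ and of the $s_k$ strictly decrease. Hence any set belongs to at most $m$ doubleton pairs in $Z$, and to at most $2m+1$ members of $Z$.
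\item\label{Z3} Call a doubleton \emph{forked} if it belongs to two pairs in $Z$. Two spines merge at such a doubleton, so there are at most $m$ of them.
\end{enumerate}

Let $S$ consist of $S_0$, $X$, and the components of the pairs in $X$. Thus $K\le|S|\le KN+9m$. Let the links be the pairs outside $Z$ with exactly one outer argument.

A member of $Z$ is an \emph{anchor} if it lies in $G_S$, or is forked, or is a doubleton non-pair of $Z$, an element of one, or an element of such an element. There are at most $|S|+8m$ anchors, and they include the named values in $Z$.

\begin{lemma}[Shortening the spines]\label{lem:spines}
There are a set $Z'\subseteq Z$ of size $2^{O(m^2)}$, containing all anchors, and an injective map $\el$ on $Z'$ such that, for $v\in Z'$:
\begin{enumerate}[label=(\alph*)]
\item The set $\el(v)$ consists of $|v|$ members of $Z'\cup X$, each of rank below $\rk v$. If $v$ is an anchor, then $\el(v)=v$.
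\item If $v=\langle a,b\rangle$, then $\el(v)=\{d,e\}\subseteq Z'$, where $\el(d)=\{a'\}$, $\el(e)=\{a',b'\}$, and $\langle a',b'\rangle$ has the type of $v$. Either $(a',b')=(a,b)$, or $a',b'$ are non-anchors in $Z'$.
\item If $v$ is a singleton non-pair, the member of $\el(v)$ is not a singleton.
\end{enumerate}
\end{lemma}
\begin{proof}
For a singleton $s\in Z$, its \emph{layer} consists of $s$ and all doubletons $t$ such that $\{s,t\}$ is a pair in $Z$. It has at most $m+1$ members, and $s$ has least rank among them. A doubleton of $Z$ in no such layer is a named value; let it form a layer by itself. Each member of $Z$ then lies in one or two layers, and each non-anchor in exactly one. The elements of a pair in $Z$ lie in a common layer.

Write $L\to L'$ if some member of $L$ has an element in $L'$. Each layer has $O(m)$ successors. Call $L$ \emph{plain} if neither its members nor their elements are anchors or lie in $X$. By \ref{Z2}, all but $O(m|S|)$ layers are plain.

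Let $L$ be plain, with singleton $\{a\}$. Each doubleton in $L$ is a pair containing $a$. So $L$ has exactly one successor, namely the layer of $a$, whose least rank is smaller. Also, $L$ has a predecessor, since $\{a\}$ is not a named value.

Call a plain layer \emph{regular} if it has only one predecessor. Comparing the sums of in-degrees and out-degrees shows that only $O(m^2|S|)$ layers are not regular. The regular ones form $O(m^2|S|)$ disjoint maximal paths, each entered from a layer that is not regular.

Consider such a path $L_1\to\dots\to L_r$, with $r\ge2$. Every member of $Z$ with an element in $L_{i+1}$ lies in $L_i$. Each doubleton of $L_{i+1}$ belongs to exactly one pair in $Z$. Hence $\Un$ maps the doubletons of $L_i$ bijectively onto those of $L_{i+1}$. We can therefore enumerate $L_i$ as $w_i^0,\dots,w_i^k$, with the singleton first, so that for $i<r$
\[
 w_i^0=\{w_{i+1}^{q_i}\}\quad\text{for some }q_i,\qquad
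 w_i^p=\{w_{i+1}^0,w_{i+1}^p\}\quad(1\le p\le k).
\]
For each $p$, including $p=0$, the rank of $w_i^p$ decreases with $i$.

The \emph{pattern} of $i<r$ consists of $q_i$ and the lists of colors of $L_i$ and $L_{i+1}$. There are at most $(m+1)N^{2m+2}=2^{O(m^2)}$ patterns. Put $i_1=1$. While $i_j<r-1$, let $i_{j+1}$ be the last index below $r$ with the pattern of $i_j+1$. This ends with some $i_t=r-1$, and $i_2,\dots,i_t$ have distinct patterns. Put $i_{t+1}=r$, and retain only the layers $L_{i_j}$ of the path. For $v\in L_{i_j}$ with $j\le t$, obtain $\el(v)$ from $v$ by replacing each $w_{i_j+1}^q$ with $w_{i_{j+1}}^q$.

Do this on every path. Let $Z'$ be what remains, and put $\el(v)=v$ for its other members. The members of $L_{i_{j+1}}$ occur in $\el(v)$ only for $v\in L_{i_j}$, so $\el$ is injective. The replacement preserves superscripts and does not increase ranks, which gives (a) and (c).

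For (b), first let $v\in L_{i_j}$ be a pair, with $j<t$. By equality of patterns, $\el(v)$ has the required shape, and each component $w_{i_j+2}^q$ is replaced by $w_{i_{j+2}}^q$, of the same color. If $v\subseteq L_1$ for one of the paths, each component $w_2^q$ is likewise replaced by $w_{i_2}^q$. In all other cases, $\el$ fixes $v$ and its elements.
\end{proof}

\begin{lemma}[Ordered sketch]\label{lem:osketch}
In the ordered case, $M$ has a sketch with $|\TC(\nu[G])|\le2^{O(m^2)}$.
\end{lemma}
\begin{proof}
Put $J=2m+1$. We start from the \emph{nodes} $Z'\cup G_S$ and assign components to the pairs among them. Certain \emph{flexible} nodes will have $J$ options.

\smallskip\noindent\emph{Step 1: the options.}
A pair in $Z'$ receives the components $a',b'$ of Lemma~\ref{lem:spines}(b). A pair outside $Z$ with no outer argument keeps its components.

Every pair $v\in G_S\setminus Z$ with two outer arguments is flexible. By \eqref{eq:stock}, at least $K(K-1)$ pairs of the type of $v$ have components in $S_0$ of rank below $\rk v$. By \ref{Z2}, at most $(2m+1)|S|$ pairs in $Z$ have components in $S$. There are at most $|S|$ non-links in $G_S$, and
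\[
 (2m+1)|S|+J|S|\le6m(KN+9m)\le12mKN=K(K-1).
\]
So we can reserve $J$ options for each such $v$, with no option reserved twice and none equal to a pair in $Z\cup G_S$.

Links keep their components, except on chains $x_1,\dots,x_r$ with $r>JN+1$. On such a chain, choose $2\le i_1<\dots<i_J\le JN+1$ so that the $x_{i_j}$ have the same color. Use shortcuts to leave at most $N$ links after $x_{JN+1}$. Make $x_{i_1-1}$ flexible, its $j$th option being the shortcut to $x_{i_j}$ (no change if $j=1$). Call the links $x_i$ with $i\ge i_1$ \emph{hidden}.

Choose the options independently and uniformly at random, and let $G$ be the set of remaining nodes. Then $|G|\le2^{O(m^2)}$. Distinct pairs in $G$ receive distinct lists of components. Within $Z'$ this follows from the injectivity of $\el$. If the components of a pair in $Z'$ have changed, they lie outside $G_S$, so no pair outside $Z$ receives them. An altered link has an inner link as a component, and no other node receives that link. The remaining altered pairs use reserved options.

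\smallskip\noindent\emph{Step 2: the values.}
For a named value $u\notin Z$, put $\el(u)=u\cap S_0$; this is empty or has at least three elements. Call the named values and the members of $Z'$ \emph{open}. The map $\el$ is injective on open nodes. The other non-pairs in $G$ are \emph{atoms}.

Give the atoms fixed distinct values, each a finite set of more than $|S|$ of the numerals $\e,\{\e\},\{\{\e\}\},\dots$. By recursion on rank, put $\nu v=\langle\nu a,\nu b\rangle$ for a pair with assigned components $a,b$, and $\nu v=\nu[\el(v)]$ for an open non-pair. Lemma~\ref{lem:spines}(b) and induction give
\begin{equation}\label{eq:open}
 \nu v=\nu[\el(v)]\qquad\text{for every open }v.
\end{equation}

Call the choice of options \emph{bad} if the value of some non-pair is a pair. Let $\rho$ be the least rank of such a value, or $\infty$ if the choice is not bad. Then
\begin{equation}\label{eq:inj}
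 \nu v=\nu w\ \text{ and }\ \rk\nu v<\rho\quad\Longrightarrow\quad v=w.
\end{equation}
Indeed, $v,w$ are both pairs, both atoms, or both open non-pairs. The case of atoms is immediate. In the other cases, induction on $\rk\nu v$ gives equal assigned components or $\el(v)=\el(w)$. From \eqref{eq:open} and \eqref{eq:inj} we also obtain
\begin{equation}\label{eq:size}
 \rk\nu v\le\rho,\ \ |\nu v|\in\{1,2\}\quad\Longrightarrow\quad
 |v|=|\nu v|,\text{ and $v$ is a pair or lies in $Z'$.}
\end{equation}

\smallskip\noindent\emph{Step 3: tests.}
Call the anchors and the non-hidden members of $G_S$ \emph{visible}. They belong to $G$ under every choice. A \emph{test} is a triple $(c,d,e)$ of visible nodes with $c\ne\{d,e\}$. It \emph{fails} if $\nu c=\{\nu d,\nu e\}$ and $\rk\nu c<\rho$. We claim that every test fails with probability at most $1/J$. We use induction on the natural sum of the ordinals $\rk c$ and $\max(\rk d,\rk e)$.

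If $c$ is an atom, the test cannot fail. If $c$ is open, failure gives $\el(c)=\{d,e\}$ by \eqref{eq:inj}. Then $c$ lies in $Z$ and is an anchor, so $c=\{d,e\}$, a contradiction.

Suppose that $c$ is flexible, and fix all other options. If the test fails, then $\nu d,\nu e$ have lower rank than $\nu c$, so their computation does not involve $c$. All failing options thus give the same $\nu c$. The values of the candidate components of $c$ do not depend on its option. If $c$ is a link, the candidates $x_{i_1},\dots,x_{i_J}$ have values of different ranks. Otherwise the candidates lie in $S_0$, and \eqref{eq:inj} applies to them. In either case at most one option fails.

In the remaining case, $c=\langle a,b\rangle$ keeps its components, and these are visible. We may assume $|d|\le|e|$. By \eqref{eq:size}, failure implies $\nu d=\{\nu a\}$ and $\nu e=\{\nu a,\nu b\}$. Since $c\ne\{d,e\}$, one of $(d,a,a)$ and $(e,a,b)$ is a test. It fails whenever $(c,d,e)$ does, and the induction hypothesis applies to it. This proves the claim.

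\smallskip\noindent\emph{Step 4: some choice is not bad.}
Consider a bad choice, and a non-pair $u$ whose value is a pair of rank $\rho$. By \eqref{eq:size}, $u\in Z'$. If $u$ were a singleton, the member of $\el(u)$ would be a singleton by \eqref{eq:size}, contrary to Lemma~\ref{lem:spines}(c). So $u$ is a doubleton non-pair, hence an anchor. Write $u=\{p,q\}$, where the singleton $\nu p$ is included in the doubleton $\nu q$.

By \eqref{eq:size}, $|p|=1$ and $|q|=2$. Since $u$ is not a pair, $p\cap q=\e$. Each of $p,q$ is either an anchor or a pair in $X$. In the latter case it keeps its components, which lie in $S$.

If both were anchors, \eqref{eq:open} and \eqref{eq:inj} would give them a common element. If both were in $X$, say $p=\langle a,a\rangle$ and $q=\langle b,b'\rangle$, then $\{\nu a\}\in\nu q$ would give $a=b$, and so $\{a\}\in p\cap q$.

Thus one of $p,q$ is an anchor and the other is a pair $\langle b,b'\rangle\in X$. Consider the triples $(c,b,b)$ and $(c,b,b')$, where $c$ is an element of that anchor. There are exactly two of them, and they depend only on $u$. They are tests because $p\cap q=\e$. One of them fails because $\nu p\cap\nu q\ne\e$. By \ref{Z1}, a choice is therefore bad with probability at most $2m/J<1$.

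Fix a choice that is not bad. Then $\nu$ is injective by \eqref{eq:inj}, and (i) holds. Condition~(ii) follows from \eqref{eq:open}. For (iii), note that $3\le|\nu u|\le|S|$. A set of such a size in $\TC(\nu v)$ is the value of a node used in computing $\nu v$, and that node has lower rank than $v$. Finally, $\TC(\nu[G])$ contains only the values of nodes, at most two further sets for each pair, and the numerals, of which $|S|+|G|$ suffice.
\end{proof}

\subsection{Levels and tokens}\label{sec:scheme}

\begin{lemma}[Necessity of a small certificate]\label{lem:scheme}
The skeleton of any sketch $(G,\nu)$ of $M$ extends to a certificate with at most $(N+1)(8N^2+|G|)$ tokens. If $M$ is finite, this certificate is bounded.
\end{lemma}
\begin{proof}
Put $b_c=|B_c|$. Call a type \emph{realized} if some set has that type under the coloring of $\V$ induced by $M$.

\smallskip\noindent\emph{Step 1: levels.}
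First declare \emph{free} all colors with infinite blocks. Then repeat the following for as long as possible. Choose a color $c$, not yet free and with $b_c\ge5$, such that every realized type in which $c$ occurs is the type of some set of free color, and declare $c$ free.

Let $h$ be the number of colors chosen in this way, and give them the levels $h,h-1,\dots,1$ in the order of choice. Give the infinite blocks that are sets the levels $h+1,h+2,\dots$ in order of cardinality, with equal levels for equal cardinalities. Put $\ell(c_\infty)=\infty$. The other colors are \emph{frozen} and have level $0$. If some set of type $\tau$ has a free color, let $\delta(\tau)$ be such a color of greatest level. The other realized types are called \emph{tight}.

Condition~\ref{C1} is clear, and \ref{C2} holds by construction when $B_c$ is finite. Suppose that $B_c$ is infinite and $c$ occurs in a realized type $\tau$. Then there are at least $b_c$ sets of type $\tau$, at least $2^{b_c}$ if $\tau$ is wide, and a proper class of them if $c=c_\infty$. One of the finitely many blocks contains that many. This proves \ref{C2}. It also follows that only frozen colors occur in tight types. If $M$ is finite, the boundedness condition holds.

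\smallskip\noindent\emph{Step 2: counting.}
Let $F$ be the union of the frozen blocks. It is finite and contains all sets of tight type. Let $R$ be the set of frozen colors with $b_c\ge5$. Each $c\in R$ occurs in some number $k_c\ge1$ of tight types, since otherwise it would have been freed. For a tight $\tau$, let $\#(\tau)$ be the number of sets of type $\tau$, and put
\[
 s(\tau)=\sum_{c\in R\text{ occurring in }\tau}b_c,\qquad\varepsilon(\tau)=\#(\tau)-s(\tau).
\]
Let $c\in R$ occur in $\tau$. Call $\tau$ \emph{linear in $c$} if it is not wide and consists of one occurrence of $c$ and at most one further color $d$, with $b_d=1$. In that case $\varepsilon(\tau)=0$. Otherwise $\varepsilon(\tau)\ge b_c$, as the following cases show.
\begin{itemize}
\item If $\tau$ consists of two occurrences of $c$, then $\#(\tau)\ge\binom{b_c}2\ge2b_c$.
\item If $\tau$ consists of $c$ and $d\ne c$, with $b_d\ge2$, then $\#(\tau)=b_cb_d\ge2b_c$. For $d\in R$ we even have $b_cb_d\ge2b_c+b_d$.
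\item If $\tau$ is wide, the union of the blocks of all colors occurring in $\tau$ has type $\tau$. It keeps this type when any two elements with colors in $R$ are removed. Thus $\#(\tau)\ge\binom{s(\tau)}2\ge2s(\tau)$.
\end{itemize}
All terms on the left of the following inequality are therefore nonnegative:
\[
 \sum_{\tau\text{ tight}}\varepsilon(\tau)+\sum_{c\in R}(k_c-1)b_c
 =\sum_{\tau\text{ tight}}\#(\tau)-\sum_{c\in R}b_c
 \le|F|-\sum_{c\in R}b_c\le4N.
\]
Call a frozen color \emph{long} if $b_c>4N$. We conclude that a long color $c$ occurs in exactly one tight type $\tau_c$, and that $\tau_c$ is linear in $c$.

\smallskip\noindent\emph{Step 3: tokens.}
For $a$ of long color $c$, let $g(a)\in F$ be the unique set of type $\tau_c$ having $a$ as an argument. The map $g$ is injective and increases rank. So $F$ is partitioned into maximal sequences $a,g(a),g(g(a)),\dots$. Their last entries are exactly the sets in $F$ whose color is not long, so there are at most $4N^2$ sequences. Their first entries are exactly the sets in $F$ whose type is none of the $\tau_c$.

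Mark the first entries, the last entries, and the members of $G$. Suppose that two unmarked entries $a_i,a_j$, with $i<j$, have the same color and no mark between them. Delete $a_{i+1},\dots,a_j$, and repeat while possible. Each remaining entry other than the first still has type $\tau_c$, where $c$ is the color of the preceding remaining entry. The set $F'$ of remaining entries has at most $(N+1)(8N^2+|G|)$ members. For each long $c$, it has as many members of type $\tau_c$ as of color $c$.

Create one token for each member of $F'\setminus G$, recording its type and color. Then $n(c)=|F'\cap B_c|$ for frozen $c$. Condition~\ref{C3} holds for $\tau_c$ because $\#_n(\tau_c)=n(c)$. For any other tight $\tau$ we have $\#_n(\tau)=\#(\tau)$, and all sets of type $\tau$ lie in $F'$. An unrealized type has $\#_n(\tau)=0$, because a type can be witnessed with at most three arguments of each color, and $\min(3,n(c))\le b_c$. Finally, a color as in \ref{C4} is frozen and its whole block lies in $S_0$, so it has no tokens.
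\end{proof}

\subsection{Realization and the upper bound}

We now discard $M$ and start from an arbitrary certificate.

\begin{lemma}[Coloring the universe]\label{lem:color}
The coloring of $T$ extends to a coloring of $\V$ by $C$ in which every set has a color fitting its type, and at most $n(c)$ sets have a given color $c$ of level $0$. Each $Y_x=\{a:x\in\pi(a)\}$ is a set, and lies in $\HF$ if the certificate is bounded. Moreover,
\begin{equation}\label{eq:stage}
 |E_y|\ge3\ \text{ and }\ E_y\in\TC(\{a\})\quad\Longrightarrow\quad\lambda(E_y)\le\lambda(a).
\end{equation}
\end{lemma}
\begin{proof}
Enumerate $\HF$ in order type $\omega$, with elements preceding the sets that contain them. When a set $a\notin T$ is reached, its type $\tau$ is known. Give it the color $\delta(\tau)$ if this is defined. Otherwise spend a token $(\tau,c)$ and give it the color $c$.

Such a token is available. The sets colored so far are closed under taking arguments and include at most $n(c)$ sets of each color $c$. Since $a$ is a further set of type $\tau$ with arguments among them, fewer than $\#_n(\tau)$ of them have type $\tau$. Now apply \ref{C3}.

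Color the sets $a\notin\HF$ by $\delta$, by recursion on rank. Only finitely many sets have level $0$, and they lie in $\HF$. So $a$ has type $\bot$ or an argument of positive level. Its type $\tau$ thus has $\#_n(\tau)=\infty$, and $\delta(\tau)$ is defined by \ref{C3}.

Let $U_l$ be the class of sets of level at most $l$, and consider a set outside $T$ of level $l$, where $1\le l\le N$. Its type is not $\bot$. If $l\le h$, all its arguments lie in $U_{l-1}$ by \ref{C2}. By induction, $U_h$ is a finite subset of $\HF$.

If $l>h$, then either all its arguments lie in $U_{l-1}$, or it has at most two arguments, which lie in $U_l$. Assuming that $U_{l-1}$ is a set, induction on rank shows that $U_l$ is included in the closure of a set under unordered or ordered pairing. Hence $U_N$ is a set. It includes every $Y_x$, and so does $U_h$ in the bounded case.

We prove \eqref{eq:stage} by induction on $\rk a$. For $a\in T$ it follows from \ref{S3}. If $a\notin T$ has type $\bot$, then $\lambda(a)=m$. In the remaining case, $E_y\in\TC(\{b\})$ for an argument $b$ of $a$; for a pair this uses $|E_y|\ge3$. Then $\lambda(E_y)\le\lambda(b)\le\lambda(a)$.
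\end{proof}

The sets $Y_x$ satisfy every literal except possibly the literals $x=\{y\}$. For these, \ref{S1} and \ref{C4} give $Y_x=\{E_y\}$. It remains to turn $E_y$ into $Y_y$.

\begin{lemma}[Realization by a permutation]\label{lem:realize}
Every certificate yields a model of $\Phi$, and every bounded certificate yields an HF model.
\end{lemma}
\begin{proof}
The sets $Y_y$ and $T_y$ contain the same colors. If $|T_y|\le2$, then $Y_y=T_y=E_y$, by \ref{C4} and \ref{S2}. Otherwise $E_y\subseteq Y_y$, and these two sets have at least three elements and the same type. Also, $E_y=E_z$ if and only if $Y_y=Y_z$.

Thus $E_y\mapsto Y_y$ is a finite partial injection. Its graph consists of fixed points and of disjoint paths that increase strictly under inclusion. Close each path into a cycle by sending its last set to its first, and fix all other sets. The resulting permutation $\sigma$ of $\V$ preserves types, fixes all sets with at most two elements, and satisfies $\sigma(E_y)=Y_y$. Moreover, $\sigma(a)\subseteq a$ unless $a$ is some $E_y$ with $|E_y|\ge3$.

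We check that the relation $b\in\sigma(a)$ is well-founded. Let $\mu(a)$ be the greatest $\lambda(E_y)$ with $|E_y|\ge3$ and $E_y\in\TC(\{a\})$, or $-1$ if there is none. If $b\in a$, then $\mu(b)\le\mu(a)$ and $\rk b<\rk a$. If $b\in\sigma(a)\setminus a$, then $a=E_y$ and $b\in Y_y$ for some $y$. By \eqref{eq:stage} and \ref{S3},
\[
 \mu(b)\le\lambda(b)<\lambda(E_y)\le\mu(a).
\]
In both cases $(\mu,\rk)$ decreases lexicographically.

We can therefore define $j(a)=j[\sigma(a)]$ by recursion. The map $j$ is injective, by induction along this relation. It is onto $\V$ by $\in$-induction, since $j[A]=j(\sigma^{-1}(A))$ for every set $A$.

Put $Mx=j[Y_x]$. Boolean literals and disequalities are preserved. Since $j(E_y)=j[Y_y]=My$, every literal $x=\{y\}$ holds. Since $j(\{a,b\})=\{j(a),j(b)\}$, the product literals hold. For a literal $x=\Pow(y)$ we have
\[
 j(a)\subseteq My\iff\sigma(a)\subseteq Y_y\iff a\subseteq Y_y\iff j(a)\in Mx,
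\]
where the middle equivalence holds because $\sigma$ preserves types. As $j$ is onto, this literal holds as well.

If the certificate is bounded, all $Y_x$ lie in $\HF$. Then $\sigma$ maps $\HF$ to itself, and by induction so does $j$. Hence $M$ is an HF model.
\end{proof}

\begin{theorem}[Certificate characterization]\label{thm:cert}
A normalized conjunction with $m$ variables is satisfiable if and only if it has a certificate. Finite satisfiability, HF satisfiability, and the existence of a bounded certificate are equivalent. The certificate can be chosen of size $2^{O(m)}$ in the unordered case and $2^{O(m^2)}$ in the ordered case.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:usketch}, \ref{lem:osketch}, and~\ref{lem:scheme} give necessity and the bounds. Lemma~\ref{lem:realize} gives sufficiency.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Each language in question is contained in one of the two languages of Lemma~\ref{lem:flatten}. Normalize the formula and guess a certificate within the bound of Theorem~\ref{thm:cert}. Represent $\TC(T)$ by its membership graph, which is a finite acyclic graph in which distinct vertices have distinct sets of successors.

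All conditions can be checked in time polynomial in $|\Phi|$, $N$, and the size of the certificate. The only point needing comment is the computation of $\#_n(\tau)$ for wide $\tau$. Process the colors one at a time, counting the subsets formed so far according to the intersection of their profiles, their maximal stage, and their cardinality truncated at $3$. There are $O(N)$ such classes, and every finite count has $O(\sum_{\ell(c)=0}n(c))$ bits.

This proves membership in \NEXPTIME, and Theorem~\ref{thm:cert} gives the equivalence of finite and HF satisfiability. Hardness follows from Proposition~\ref{prop:powhard} if $\Pow\in O$. Otherwise it follows from~\cite[Theorem~1.1]{CU26}, by which all three problems are \NEXPTIME-hard for $\BST(\otimes)$ and for $\BST(\times)$.
\end{proof}

\section{Discussion and conclusions}

Membership and singletons can be added to either product language of~\cite{CU26} without changing its complexity class, and the powerset can be added to the unordered one. The ordered product does not remain decidable in the presence of $\otimes$, $\Pow$, or $\Un$. Each of these operators gives access to the elements of arbitrarily many Kuratowski pairs at once, whereas membership literals reach only $m$ spines. The undecidability proof depends on the Kuratowski encoding. For free constructors, set constraints remain in \NEXPTIME even with projections~\cite{CP10}.

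The reduction of Section~\ref{sec:undec} shows more precisely that ordinary satisfiability is $\Pi^0_1$-hard, and that finite and HF satisfiability are $\Sigma^0_1$-hard. HF satisfiability is $\Sigma^0_1$-complete, since HF assignments can be enumerated and evaluated.

Our results do not cover languages that contain unary union but not $\times$, such as $\BST(\in,\otimes,\Un)$. A literal $x=\Un y$ requires each element of $x$ to lie in some member of $y$, and the constructions of Section~\ref{sec:cert} do not preserve requirements of this kind.

\end{document}
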